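# A short proof of the scaling limit of the cat and mouse Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the cat and mouse Markov chain, the cat is a random walk and the mouse makes a step only when the cat is on its site. Litvak and Robert proved that, on $\mathbb Z$, the location of the mouse at time $nt$, divided by $n^{1/4}$, converges to a Brownian motion run at the local time of an independent Brownian motion. It is shown here that this structure is present before any scaling: the mouse is exactly a simple random walk evaluated at a shifted running maximum of an independent simple random walk. The functional limit theorem, for every initial state, then follows from the theorems of Donsker and Lévy. Drawing the path of the mouse in advance also gives short proofs of limit theorems for the planar and the reflected walks.

## 1. Introduction

Some algorithms for ranking web pages estimate the equilibrium of a Markov chain by passing "cash" from each visited node to its neighbors; see Abiteboul et al. [1]. One such algorithm led Litvak and Robert [10] to a Markov chain with two coordinates, the second of which moves only rarely. This note gives a short proof of their main scaling result, Theorem 2 of [10], which concerns the simple random walk on $\mathbb Z$.

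### Cat and mouse Markov chain

Let $P=(p(x,y))$ be a transition matrix on a countable set. The chain $(C_n,M_n)$ has the following transitions:

- from $(x,y)$ with $x\ne y$, it goes to $(z,y)$ with probability $p(x,z)$;
- from $(y,y)$, it goes to $(z,w)$ with probability $p(y,z)p(y,w)$.

The first coordinate is the cat and the second is the mouse. The number of steps made by the mouse up to time $n$ is
$$K_n=\#\{0\le j<n: C_j=M_j\}.$$
The difficulty in a scaling analysis is to control this clock jointly with the steps of the mouse.

On $\mathbb Z$, Litvak and Robert cut the path into cycles. They compare the number of cycles with an auxiliary renewal process, by means of a uniform estimate on blocks of hitting times. They then apply the invariance principle for local times of Knight [9].

Foss, Prasolov and Shneer [5] obtain the theorem again, as a special case of results for more general jumps. They use characteristic functions to check the hypotheses of a limit theorem for coupled continuous time random walks, due to Jurlewicz et al. [6]. They also observe that the times between meetings are i.i.d. first passage times, and that the distance $|C_n-M_n|$ has the same transitions from $0$ as from $1$.

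The proof below makes this last observation pathwise and solves the resulting recursion. The solution is the classical reflection argument of Lindley and Skorohod, which also underlies discrete versions of Lévy's theorem; see Simons [13], for example. To my knowledge, the resulting formula for the mouse has not been used before. With it, no cycle decomposition or tail estimate is needed, nor any limit theorem for local times or renewal processes. The formula is specific to nearest neighbor steps and does not give the generalizations of [5].

### Outline of the paper

Section 2 contains the whole proof of the main theorem: an exact representation of the mouse, followed by a passage to the limit.

Section 3 is a complement, not used in Section 2. It treats two other examples of [10].

1. *Random walk in the plane.* The limit in Theorem 3 of [10] is obtained with an explicit constant, which corrects the one printed there.
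2. *Reflected random walk.* The limit law, in Theorem 4 of [10], of the time at which the mouse reaches $0$ is derived from a first moment bound.

The results of [10] on invariant measures and on continuous time are not revisited.

## 2. One-dimensional random walk

In this section $p(x,x\pm1)=1/2$ for $x\in\mathbb Z$. The initial state $(C_0,M_0)\in\mathbb Z^2$ is fixed and arbitrary, and $d=|C_0-M_0|$.

### An exact representation

The idea is to let the mouse move first, and to let the coin of the cat decide between "toward the mouse" and "away from the mouse" rather than between left and right. Once the mouse has played, it is never on the site of the cat, so this choice always makes sense.

**Proposition 1** (Location of the mouse). *Let $(X_n)$ and $(S_k)$ be independent simple symmetric random walks starting from $0$. The cat and mouse Markov chain can be constructed so that, for all $n\ge1$,*
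$$M_n=M_0+S_{K_n}\qquad\text{and}\qquad K_n=\max_{0\le j<n}\,(X_j+1-d)^+ .\tag{1}$$

*Proof.* Set $K_0=0$ and define, by induction,
$$
\begin{aligned}
K_{n+1}&=K_n+\mathbf 1_{\{C_n=M_n\}},\\
M_{n+1}&=M_0+S_{K_{n+1}},\\
C_{n+1}&=C_n+(X_{n+1}-X_n)\operatorname{sgn}(M_{n+1}-C_n).
\end{aligned}
$$
With $D_n=|C_n-M_n|$, one has
$$|M_{n+1}-C_n|=D_n+\mathbf 1_{\{D_n=0\}}\ge1,\tag{2}$$
so the sign above is always $\pm1$.

Take any possible path of the cat and mouse chain of length $n$, along which the mouse makes $k$ steps. Its probability for that chain is $2^{-n-k}$. The process just defined follows this path if and only if the first $n$ steps of $X$ and the first $k$ steps of $S$ take prescribed values. This event also has probability $2^{-n-k}$, so the process has the required distribution.

The step of the cat decreases the distance (2) by $X_{n+1}-X_n$. Hence $D_{n+1}-D_n=(K_{n+1}-K_n)-(X_{n+1}-X_n)$, and summing gives
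$$D_n=d+K_n-X_n.\tag{3}$$
Since $D_n$ is a nonnegative integer, $\mathbf 1_{\{D_n=0\}}=\max(0,1-D_n)$. By (3),
$$K_{n+1}=\max(K_n,\;K_n+1-D_n)=\max(K_n,\;X_n+1-d),$$
and (1) follows by induction. ∎

### A scaling for the mouse

Processes are regarded as elements of the Skorohod space $D([0,\infty),\mathbb R)$. Recall that convergence to a continuous function in this space is uniform convergence on compact sets. For a standard Brownian motion $B$, the local time at $0$ is
$$L_B(t)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_0^t\mathbf 1_{\{|B(s)|\le\varepsilon\}}\,ds,$$
and $B^*(t)=\sup_{s\le t}B(s)$. Two textbook results are used.

- *Donsker's theorem* [2]. If $(X_n)$ is a simple symmetric random walk starting from $0$, then $(X_{\lfloor at\rfloor}/\sqrt a,\ t\ge0)$ converges in distribution to $B$ as $a\to\infty$.
- *Lévy's theorem* [12, Theorem VI.2.3]. The processes $(B^*-B,\,B^*)$ and $(|B|,\,L_B)$ have the same distribution.

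**Theorem 1** (Scaling on $\mathbb Z$; Litvak and Robert). *For every initial state, the convergence in distribution*
$$\lim_{n\to\infty}\Big(\frac{M_{\lfloor nt\rfloor}}{n^{1/4}},\ t\ge0\Big)=\big(B_1(L_{B_2}(t)),\ t\ge0\big)$$
*holds, where $B_1$ and $B_2$ are independent standard Brownian motions.*

*Proof.* With the construction of Proposition 1, put
$$S^n(u)=\frac{S_{\lfloor u\sqrt n\rfloor}}{n^{1/4}},\qquad X^n(t)=\frac{X_{\lfloor nt\rfloor}}{\sqrt n},\qquad K^n(t)=\frac{K_{\lfloor nt\rfloor}}{\sqrt n}.$$
The steps of $X$ are $\pm1$, so (1) gives, for all $t\ge0$,
$$\frac{M_{\lfloor nt\rfloor}}{n^{1/4}}=\frac{M_0}{n^{1/4}}+S^n(K^n(t))\qquad\text{and}\qquad\Big|K^n(t)-\sup_{s\le t}X^n(s)\Big|\le\frac{d+1}{\sqrt n}.$$

By Donsker's theorem and independence, $(S^n,X^n)$ converges in distribution to a pair $(B_1,B)$ of independent Brownian motions. Therefore $(S^n,K^n)$ converges to $(B_1,B^*)$. By Lévy's theorem, this pair is distributed as $(B_1,L_{B_2})$.

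It remains to compose. Suppose that $f_n\to f$ and $g_n\to g$ uniformly on compact sets, with $f,g$ continuous and $g_n\ge0$. On $[0,T]$ the functions $g_n$ are eventually bounded by some $R$, and then
$$|f_n\circ g_n-f\circ g|\le\sup_{[0,R]}|f_n-f|+|f\circ g_n-f\circ g|.$$
The right-hand side tends to $0$ uniformly on $[0,T]$, because $f$ is uniformly continuous on $[0,R]$. The continuous mapping theorem now shows that $S^n\circ K^n$ converges in distribution to $B_1\circ L_{B_2}$. ∎

**Remark.** By (3), the same argument gives the joint convergence of
$$\big(n^{-1/2}D_{\lfloor nt\rfloor},\ n^{-1/2}K_{\lfloor nt\rfloor},\ n^{-1/4}M_{\lfloor nt\rfloor}\big)$$
to $(|B_2(t)|,\,L_{B_2}(t),\,B_1(L_{B_2}(t)))$. Thus $|B_2|$ is the rescaled distance between the two animals.

## 3. Two other random walks

For a general $P$ there is no formula like (1), but the path of the mouse can still be drawn in advance. The following construction is used for random walks on $\mathbb Z$ in [5].

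Let $(C_n)$ and $(S_k)$ be independent Markov chains with matrix $P$, starting from $C_0$ and $M_0$. Set $K_0=0$, $K_{n+1}=K_n+\mathbf 1_{\{C_n=S_{K_n}\}}$ and $M_n=S_{K_n}$. Comparing the probabilities of finite paths, as in Proposition 1, shows that $(C_n,M_n)$ is the cat and mouse chain. The meeting times are
$$\sigma_0=\inf\{n\ge0:C_n=S_0\},\qquad\sigma_k=\inf\{n>\sigma_{k-1}:C_n=S_k\},$$
and $K_n=\#\{k\ge0:\sigma_k<n\}$. Write $\theta_0=\sigma_0$, $\theta_k=\sigma_k-\sigma_{k-1}$ and $\tau_y=\inf\{n\ge1:C_n=y\}$.

**Lemma 1.** *Let $k\ge1$. Given the whole path $S$ and $\theta_0,\dots,\theta_{k-1}$, on the event $\{\sigma_{k-1}<\infty\}$, the variable $\theta_k$ is distributed as $\tau_{S_k}$ for a cat starting from $S_{k-1}$. In particular, if $P$ is irreducible and recurrent, the $\theta_k$ are independent given $S$.*

*Proof.* Given $S$, the cat is still a Markov chain with matrix $P$, and $\sigma_{k-1}$ is a stopping time at which it is at $S_{k-1}$. Apply the strong Markov property. ∎

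### 3.1. Random walk in the plane

Let $P$ be the matrix of the simple symmetric random walk on $\mathbb Z^2$. Two further classical facts are used.

- The return time to the origin satisfies $\mathbb P_0(\tau_0>x)\sim\pi/\log x$ as $x\to\infty$; see Dvoretzky and Erdős [4].
- Indexed by $L_B$, the excursions of $B$ form a Poisson point process, in which those reaching level $t>0$ have rate $1/(2t)$; see [12, Chapter XII].

**Theorem 2** (Scaling in the plane). *Let $\mathbf B$ be a standard planar Brownian motion independent of $B$, and let $T_t=\inf\{s:B(s)=t\}$. For every initial state, the finite marginals of $(M_{\lfloor e^{nt}\rfloor}/\sqrt n,\ t\ge0)$ converge in distribution to those of*
$$\Big(\mathbf B\Big(\frac{L_B(T_t)}{4\pi}\Big),\ t\ge0\Big).$$

The proof uses the principle of Darling [3] that a sum of variables with slowly varying tails is dominated by its largest term. The limit of the clock is the one known for occupation times; see Kasahara [7] and Nándori and Shen [11].

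*Proof.* By symmetry, the time needed to hit a given neighbor has the same distribution for all four neighbors. By Lemma 1, the sequence $(\theta_k)$, and hence $(K_n)$, is therefore independent of $S$. Moreover $\theta_1,\theta_2,\dots$ are i.i.d., and $1+\theta_1$ is distributed as the return time to the origin. Thus $\mathbb P(\theta_1>x)\sim\pi/\log x$.

The case $t=0$ is trivial. For $t>0$, let $N=N_n(t)=\min\{k\ge1:\theta_k>e^{nt}\}$ and $y=e^{nt}/n^3$. Each of the following events has probability tending to $1$:

- $\theta_0\le y$, by recurrence;
- $N\le n^2$, since $\mathbb E N\sim nt/\pi$;
- the first $\theta_k$ with $k\ge1$ that exceeds $y$ also exceeds $e^{nt}$, since $\mathbb P(\theta_1>e^{nt})/\mathbb P(\theta_1>y)\to1$.

On their intersection, $\sigma_{N-1}\le e^{nt}/n$ and $\sigma_N>e^{nt}$. For large $n$ this gives $K_{\lfloor e^{nt}\rfloor}=N_n(t)$.

Take finitely many $t_i>0$ and $u_i\ge0$, and put $h(u)=\max\{1/t_i:u_i\ge u\}$, with $\max\emptyset=0$. Then
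$$\mathbb P\big(N_n(t_i)>nu_i\text{ for all }i\big)=\prod_{k\ge1}\Big(1-\frac{\pi+o(1)}{n}\,h(k/n)\Big)\longrightarrow\exp\Big(-\pi\int_0^\infty h(u)\,du\Big).$$
The variable $L_B(T_t)$ is the index of the first excursion reaching $t$, so this limit equals $\mathbb P(L_B(T_{t_i})>2\pi u_i\text{ for all }i)$. The finite marginals of $(K_{\lfloor e^{nt}\rfloor}/n)$ therefore converge to those of $(L_B(T_t)/(2\pi))$.

Finally, $(S_{\lfloor nu\rfloor}/\sqrt n)$ is independent of the clock and converges to $(\mathbf B(u/2))$ by Donsker's theorem in the plane. One concludes by composition, as in Theorem 1. ∎

**Remark.** In Theorem 3 of [10], the factor $1/(4\pi)$ is replaced by $16\mu/(3\pi)$, where $\mu$ is the stationary mass of the diagonal for an auxiliary chain. The two values differ. From any off-diagonal state, that chain enters the diagonal with probability at least $1/16$, by a passage through the origin. Hence $\mu\ge1/17$ and $16\mu/3>1/4$.

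### 3.2. The reflected random walk

Let $0<p<1/2$, $q=1-p$, $\rho=p/q$ and $\gamma=(1+\rho)/(1-\rho)^2$. The walk on $\mathbb N$ goes from $x$ to $x+1$ with probability $p$, and to $(x-1)^+$ with probability $q$.

As in [10], let $M'_\infty$ be the final location of the mouse for the walk on $\mathbb Z$ without reflection, when both animals start from $0$. Let $(R_j)$ be a random walk starting from $0$ with steps distributed as $M'_\infty$. Let $(E_j)$ be i.i.d. exponential variables with mean $\gamma$, independent of everything else, and put
$$W=\sum_{j\ge0}\rho^{-R_j}E_j.$$

**Theorem 3** (Descent of the mouse). *If $C_0=0$, $M_0=n$ and $H_0=\inf\{i:M_i=0\}$, then $\rho^nH_0$ converges in distribution to $W$, which is almost surely finite. Moreover, for every $\varepsilon>0$,*
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\mathbb P\big(|M_i-n|>\ell\text{ for some }i\le H_0-\varepsilon\rho^{-n}\big)=0.\tag{4}$$

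The first assertion is the second part of Theorem 4 of [10]. The first part of that theorem, a statement in the Skorohod topology, is not reproved here. Relation (4) describes the path instead: the mouse stays near $n$ until just before $H_0$.

*Proof.* *Passage times.* These computations are classical; see Keilson [8]. For $x\ge1$, first step analysis gives
$$\mathbb E_{x+1}\tau_x=\frac1{q-p},\qquad\mathbb E_{x-1}\tau_x=\frac1p\sum_{i=0}^{x-1}\rho^{-i}\le\frac{\rho^{-x}}{q-p}.\tag{5}$$

For $\lambda>0$, let $a<1<b$ be the roots of $pz+q/z=e^\lambda$, so that $ab=1/\rho$. Put
$$f(x)=(1-\beta)a^x+\beta b^x,\qquad\beta=\frac{1/a-1}{1/a-1/b}.$$
Then $f(-1)=f(0)=1$, hence $Pf=e^\lambda f$ on $\mathbb N$. Optional stopping gives $\mathbb E_xe^{-\lambda\tau_y}=f(x)/f(y)$ for $x<y$.

As $\lambda\to0$, one has $1-a\sim\lambda/(q-p)$ and $\beta\sim\gamma\lambda$. With $\lambda=s\rho^n$ and $j\in\mathbb Z$ fixed, it follows that $f(n+j)\to1+\gamma s\rho^{-j}$. Consequently
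$$\mathbb E_0e^{-s\rho^n\tau_n}\to\frac1{1+\gamma s},\qquad\mathbb E_{n+j-1}e^{-s\rho^n\tau_{n+j}}\to\rho+\frac{1-\rho}{1+\gamma s\rho^{-j}}.\tag{6}$$

*Conditioning on the mouse.* Let $Y$ be the walk without reflection starting from $0$. One can take $S_k=n+Y_k$ up to the time $\kappa\ge n$ at which $Y$ hits $-n$, and then $H_0=1+\sigma_{\kappa-1}$.

Mark each upward step of $Y$ independently with probability $1-\rho$. Let $I_k$ be the indicator that the $k$th step is marked, and set $I_0=1$. By Lemma 1, (5) and (6), conditionally on $Y$ and for fixed $\ell$,
$$\rho^n\sigma_\ell\longrightarrow\sum_{k=0}^{\ell}I_k\rho^{-Y_k}E_k\quad\text{in distribution}.$$
For $n>\ell$, relation (5) also gives
$$\mathbb E\big(\rho^n(H_0-\sigma_\ell)\,\big|\,Y\big)\le\rho^n+\frac1{q-p}\sum_{k>\ell}\rho^{-Y_k}.\tag{7}$$

The series converges almost surely, because $Y_k/k\to p-q<0$. Let $n$ and then $\ell$ tend to infinity. Conditionally on $Y$, and hence unconditionally, $\rho^nH_0$ converges in distribution to the almost surely finite variable
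$$W'=\sum_{k\ge0}I_k\rho^{-Y_k}E_k.$$
The event in (4) implies $\rho^n(H_0-\sigma_\ell)>\varepsilon$. So (4) follows from (7), Markov's inequality given $Y$, and bounded convergence.

*Identification of the limit.* Without reflection, the cat reaches its lower neighbor with probability $1$ and its upper neighbor with probability $\rho$. By Lemma 1, $M'_\infty$ is thus distributed as the position of $Y$ after its first marked step. The pairs $(Y_k-Y_{k-1},I_k)$, $k\ge1$, are i.i.d., so the positions of $Y$ after the successive marked steps form a copy of $(R_j)_{j\ge1}$. Hence $W'$ is distributed as $W$. ∎
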